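\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathbb W}
\newcommand{\CC}{\mathscr C}
\newcommand{\F}{\mathscr F}
\newcommand{\I}{\mathscr I}
\newcommand{\Law}{\mathscr L}
\newcommand{\Prob}{\mathscr P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}

\title{\bf Donsker--Varadhan Large Deviations for Path-Distribution Dependent SPDEs by Restarting the Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

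\begin{abstract}
Ren and Wang proved the Donsker--Varadhan LDP (large deviation principle) for four classes of dissipative distribution dependent equations, with and without memory. We give one elementary proof for all four. Restarting the flow at regular times produces independent blocks, and by contraction a restart costs only the logarithm of the jump. The argument needs no hitting times, hypercontractivity or Harnack inequalities. It also removes the strong Feller, irreducibility and non-degeneracy assumptions, and allows more initial distributions.
\end{abstract}

\section{Introduction}

Random elements $(\zeta_t)_{t>0}$ of a metric space satisfy the LDP (large deviation principle) with rate function $I$ if $I$ has compact level sets and, for all Borel sets $\Gamma$,
$$-\inf_{\Gamma^o}I\le\liminf_{t\to\infty}\frac1t\log\PP(\zeta_t\in\Gamma)\le\limsup_{t\to\infty}\frac1t\log\PP(\zeta_t\in\Gamma)\le-\inf_{\bar\Gamma}I.$$
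Donsker and Varadhan \cite{DV} established this principle for empirical measures of Markov processes, with an entropy as rate function. A McKean--Vlasov equation falls outside their theory, because its coefficients depend on the current law of the solution.

Ren and Wang \cite[Theorems 2.1--2.4]{RW} treated four classes of such equations; see \cite{HRW} for a survey and \cite{RSW} for moderate deviations. They freeze the law at its equilibrium and compare the solution with the resulting Markov process. The LDP for that process is then drawn from two theories of Wu. Without memory they use his criterion on exponential moments of hitting times \cite{Wu01}. With memory they use his theorem on uniformly integrable semigroups \cite{Wu00}, together with hypercontractivity and Harnack inequalities from \cite{BWY,W13}. The lower bound requires the strong Feller property and irreducibility, or a non-degeneracy condition on the noise.

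Here we prove all four theorems without these tools and without these conditions. Besides standard stochastic calculus, we use only the law of large numbers, basic properties of relative entropy, and general lemmas on large deviations from \cite{DZ}. No result of \cite{RW} is used.

\paragraph{Main idea of the proof.} In each model the frozen equation has additive noise, and two solutions driven by the same noise approach each other exponentially fast. Hence moving a solution by a distance $r$ changes its occupation measure, over the whole future, by $O(1+\log(1+r))$. We restart the solution at the times $0,T,2T,\dots$, which for large $T$ hardly affects the empirical measure. Restarting from the origin gives exponential tightness. Restarting from independent samples of $\nu$ gives the lower bound at $\nu$. The local upper bound needs only continuity in the initial point. Finally, the comparison with the original equation follows from Chebyshev's inequality.

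Several ingredients are borrowed. Freezing the law is the idea of \cite{RW}, and the Wasserstein estimates in Subsection 3.1 are synchronous coupling arguments as in \cite{W18,RW}. The entropy and the change of measure come from \cite{DV}, and the use of time-averaged laws in the upper bound follows the weak convergence method \cite{DE}. Reduction to independent variables or blocks is classical \cite{DV85}, \cite[Chapter 6]{DZ}, and so are telescoping sums for random contractions \cite{DF}. Other LDPs avoiding the usual hypotheses are proved in \cite{JNPS}, for randomly kicked PDEs, and in \cite{Da}, for reducible chains on $\R^d$ with transition densities. Our contribution is to combine these ingredients into Theorem \ref{TF} below.

\paragraph{The framework.} Let $\HH,\tilde\HH$ be separable Hilbert spaces, $r_0\ge0$, and $\CC=C([-r_0,0];\HH)$ with the uniform norm $\|\cdot\|_\infty$. The segment of a path $X$ at time $t$ is $X_t=X(t+\cdot)\in\CC$. We write $\Prob(\CC)$ for the probability measures with the weak topology, $\Prob_p(\CC)$ for those with finite $p$-th moment, $\W_p$ for the Wasserstein distance, and $\Law_\xi$ for the law of $\xi$. Let $W$ be a cylindrical Brownian motion on $\tilde\HH$, for a filtration whose initial $\sigma$-field carries random variables with any prescribed law on $\CC\times\CC$. We consider mild solutions of
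\begin{equation}\label{E}
\dd X(t)=\{AX(t)+b(X_t,\Law_{X_t})\}\dd t+\sigma(\Law_{X_t})\dd W(t)
\end{equation}
with $\E\sup_{t\le T}\|X_t\|_\infty^p<\infty$ for all $T$. For the solution $X^\nu$ with initial law $\nu\in\Prob_p(\CC)$, put
$$P_t^*\nu=\Law_{X_t^\nu},\qquad L_t^\nu=\frac1t\int_0^t\delta_{X_s^\nu}\,\dd s.$$
If $\bar\mu$ is the invariant probability measure of $P_t^*$, the reference equation is
\begin{equation}\label{ER}
\dd\bar X(t)=\{A\bar X(t)+b(\bar X_t,\bar\mu)\}\dd t+\sigma(\bar\mu)\dd W(t).
\end{equation}
As in \cite{RW}, $J$ denotes the Donsker--Varadhan level 2 entropy of the Markov process $\bar X_t$. Its definition is recalled in \eqref{J}.

\begin{defn}
Let $\I\subset\Prob(\CC)$. We write $\{L_t^\nu\}_{\nu\in\I}\in LDP(J)$ if $J$ has compact level sets and, for all closed $F$ and open $O$ in $\Prob(\CC)$,
$$\limsup_{t\to\infty}\frac1t\sup_{\nu\in\I}\log\PP(L_t^\nu\in F)\le-\inf_FJ,\qquad
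\liminf_{t\to\infty}\frac1t\inf_{\nu\in\I}\log\PP(L_t^\nu\in O)\ge-\inf_OJ.$$
We say that $\I$ has \emph{bounded moments} if $\sup_{\nu\in\I}\nu(\|\cdot\|_\infty^q)<\infty$ for every $q\ge1$.
\end{defn}

Section 2 contains the results and two examples. Section 3 gives a stability estimate for \eqref{E} and the LDP for contracting flows. Section 4 combines the two.

\section{Main results and examples}

The theorems are numbered so that each contains the theorem with the same number in \cite{RW}. In every case \eqref{E} is well posed, by Proposition \ref{PW}.

\subsection{Distribution dependent SDE on $\R^d$}

Let $r_0=0$, $\HH=\R^d$, $\tilde\HH=\R^m$, $A=0$ and $p=2$.
\begin{enumerate}
\item[$(H_1)$] $b$ is continuous, $\sigma$ is bounded and continuous, and for some $\kappa_1>\kappa_2\ge0$,
$$2\langle b(x,\mu)-b(y,\nu),x-y\rangle+\|\sigma(\mu)-\sigma(\nu)\|_{HS}^2\le-\kappa_1|x-y|^2+\kappa_2\W_2(\mu,\nu)^2.$$
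\end{enumerate}

\begin{thm}\label{T1} Assume $(H_1)$. Then $P_t^*$ has a unique invariant measure $\bar\mu\in\Prob_2(\R^d)$, and:
\begin{enumerate}
\item[$(1)$] $\{L_t^\nu\}_{\nu\in\I}\in LDP(J)$ for every $\I$ with bounded moments.
\item[$(2)$] If $\langle x,b(x,\nu)\rangle\le c_1-c_2|x|^{2+\ve}$ for some $c_1,c_2,\ve>0$ and all $x,\nu$, then $\{L_t^\nu\}_{\nu\in\Prob_2(\R^d)}\in LDP(J)$.
\end{enumerate}
\end{thm}

\subsection{Distribution dependent SPDE}

We say that $A$ satisfies $(S)$ if $-A$ is self-adjoint with discrete spectrum $0<\lambda_1\le\lambda_2\le\cdots$ and $\sum_i\lambda_i^{\gamma-1}<\infty$ for some $\gamma\in(0,1)$. Let $r_0=0$ and $p=2$.
\begin{enumerate}
\item[$(H_2)$] $A$ satisfies $(S)$, $b$ is Lipschitz on $\HH\times\Prob_2(\HH)$, $\sigma$ is bounded in operator norm, and for some $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2<\lambda_1$,
$$2\langle b(x,\mu)-b(y,\nu),x-y\rangle+\|\sigma(\mu)-\sigma(\nu)\|_{HS}^2\le2\alpha_1|x-y|^2+2\alpha_2\W_2(\mu,\nu)^2.$$
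\end{enumerate}

\begin{thm}\label{T2} Assume $(H_2)$. Then $P_t^*$ has a unique invariant measure $\bar\mu\in\Prob_2(\HH)$, and $\{L_t^\nu\}_{\nu\in\I}\in LDP(J)$ for every $\I$ with bounded moments.
\end{thm}

\subsection{Path-distribution dependent SPDE with additive noise}

Now let $r_0\ge0$ and $p\ge1$, and let $\sigma$ be a constant bounded operator.
\begin{enumerate}
\item[$(H_3)$] $A$ satisfies $(S)$, and $|b(\xi,\mu)-b(\eta,\nu)|\le\alpha_1\|\xi-\eta\|_\infty+\alpha_2\W_p(\mu,\nu)$ for some $\alpha_1,\alpha_2\ge0$.
\end{enumerate}

\begin{thm}\label{T3} Assume $(H_3)$. Let $\theta\in[0,\lambda_1]$ and $\kappa(\theta)=\theta-(\alpha_1+\alpha_2)\e^{\theta r_0}$.
\begin{enumerate}
\item[$(1)$] $\W_p(P_t^*\nu_1,P_t^*\nu_2)\le\e^{\theta r_0-\kappa(\theta)t}\,\W_p(\nu_1,\nu_2)$ for all $t\ge0$ and $\nu_1,\nu_2\in\Prob_p(\CC)$.
\item[$(2)$] If $\kappa(\theta)>0$, then $P_t^*$ has a unique invariant measure $\bar\mu\in\Prob_p(\CC)$, and $\{L_t^\nu\}_{\nu\in\I}\in LDP(J)$ for every $\I$ with bounded moments.
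\end{enumerate}
\end{thm}

The last model is the following case of \eqref{E} on $\HH=\HH_1\times\HH_2$, with $B:\HH_2\to\HH_1$ bounded and nonzero:
$$\begin{cases}\dd X^{(1)}(t)=\{A_1X^{(1)}(t)+BX^{(2)}(t)\}\dd t,\\
\dd X^{(2)}(t)=\{A_2X^{(2)}(t)+Z(X_t,\Law_{X_t})\}\dd t+\sigma\,\dd W(t).\end{cases}$$
For $\alpha>0$ let $\W_{p,\alpha}$ be the Wasserstein distance for the norm $\alpha\|\xi^{(1)}\|_\infty+\|\xi^{(2)}\|_\infty$.
\begin{enumerate}
\item[$(H_4)$] $A_2$ satisfies $(S)$. The operator $A_1$ generates a $C_0$-semigroup, and $\langle A_1x,x\rangle\le(\delta-\lambda_1)|x|^2$ on its domain for some $\delta\ge0$. For some $K_1,K_2>0$ and $K_3\ge0$,
$$|Z(\xi,\mu)-Z(\eta,\nu)|\le K_1\|\xi^{(1)}-\eta^{(1)}\|_\infty+K_2\|\xi^{(2)}-\eta^{(2)}\|_\infty+K_3\W_{p,\alpha}(\mu,\nu),$$
where $0<\alpha\le\alpha':=\frac1{2\|B\|}\big\{\delta-K_2+\sqrt{(\delta-K_2)^2+4K_1\|B\|}\big\}$.
\end{enumerate}

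\begin{thm}\label{T4} Assume $(H_4)$, and that for some $\theta\in(0,\lambda_1]$,
\begin{equation}\label{K}\theta\e^{-\theta r_0}>K_2+\alpha'\|B\|+K_3.\end{equation}
Then $P_t^*$ has a unique invariant measure $\bar\mu\in\Prob_p(\CC)$, there are $c_1,c_2>0$ with $\W_p(P_t^*\nu,\bar\mu)\le c_1\e^{-c_2t}\W_p(\nu,\bar\mu)$ for all $t\ge0$ and $\nu\in\Prob_p(\CC)$, and $\{L_t^\nu\}_{\nu\in\I}\in LDP(J)$ for every $\I$ with bounded moments.
\end{thm}

\paragraph{Remark 2.1.} (1) The classes of initial laws in \cite{RW} are $\{\nu:\nu(\e^{|\cdot|^r})\le R\}$ and $\{\nu:\nu(\e^{\ve\|\cdot\|_\infty^2})\le R\}$. Both have bounded moments. The rate in \cite[Theorem 2.3]{RW} is $\theta-(\alpha_1+\alpha_2)\e^{p\theta r_0}$, which is at most $\kappa(\theta)$.

(2) We have dropped the strong Feller property and irreducibility from Theorems \ref{T1} and \ref{T2}, and a bound on $\langle(-A)^{\gamma-1}x,b(x,\mu)\rangle$ from Theorem \ref{T2}. We have also dropped the invertibility of $\sigma$ from Theorems \ref{T3} and \ref{T4}, and the controllability condition $(H_4^3)$ of \cite{RW} from Theorem \ref{T4}.

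(3) Theorem \ref{T4} corrects two misprints in the February 2020 version of \cite{RW}. There \eqref{K} is printed with an infimum over $\theta$, which is zero, whereas the proof uses a single $\theta$. Also, the left side of the convergence estimate carries a stray square.

\paragraph{Example 2.1.} Let $A$ be the Dirichlet Laplacian on $L^2(0,\pi)$, and let $\sigma$ be any bounded operator, for instance of rank one. Take $b(\xi,\mu)=\alpha_1\sin\xi(-r_0)+\alpha_2\int\eta(0)\mu(\dd\eta)$. Then Theorem \ref{T3}(2) applies with $p=\theta=1$ as soon as $(\alpha_1+\alpha_2)\e^{r_0}<1$.

\paragraph{Example 2.2.} Moments of a fixed finite order do not suffice. Let $\dd X=-X\dd t+\dd W$ on $\R$, and let $\nu(|x|>r)=r^{-a}$ for $r\ge1$, with $a>2$. Then $X^\nu(s)=\e^{-s}X^\nu(0)+\bar X(s)$, where $\bar X(0)=0$. For $M\ge2$, with probability at least $\frac12$ the process $\bar X$ spends at least half of $[0,t]$ in $(-M,M)$. Hence the closed set $F_M=\{\mu:\mu((-M,M))\le\frac12\}$ satisfies $\PP(L_t^\nu\in F_M)\ge\frac12(2M\e^t)^{-a}$. But $\inf_{F_M}J\to\infty$ as $M\to\infty$, since the level sets of $J$ are tight. So the upper bound fails.

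\section{Preparations}

\subsection{Path-distribution dependent SPDEs}

One estimate covers the four models, with the following constants.
\begin{center}
\begin{tabular}{c|cccc}
&$\ell$&$c$&$\kappa_1$&$\kappa_2$\\\hline
$(H_1)$&$2$&$1$&$\kappa_1$&$\kappa_2$\\
$(H_2)$&$2$&$1$&$2(\lambda_1-\alpha_1)$&$2\alpha_2$\\
$(H_3),(H_4)$&$1$&$\e^{\theta r_0}$&$\theta-c\alpha_1$&$c\alpha_2$
\end{tabular}
\end{center}
Under $(H_4)$ we put $\alpha_1=K_2+\alpha'\|B\|$ and $\alpha_2=K_3$, and we give $\CC$ the equivalent norm $\|\xi\|=\alpha'\|\xi^{(1)}\|_\infty+\|\xi^{(2)}\|_\infty$. From now on $\W_p$ refers to this norm, so that $\W_{p,\alpha}\le\W_p$. In the other cases $\|\cdot\|=\|\cdot\|_\infty$. The hypotheses of Theorems \ref{T1}, \ref{T2}, \ref{T3}(2) and \ref{T4} all give $\kappa_1>\kappa_2$.

For a continuous curve $(\mu_t)$ in $\Prob_p(\CC)$, consider the classical equation
\begin{equation}\label{ED}
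\dd X(t)=\{AX(t)+b(X_t,\mu_t)\}\dd t+\sigma(\mu_t)\dd W(t).
\end{equation}
The process $\int_0^t\e^{(t-s)A}\sigma(\mu_s)\dd W(s)$ is Gaussian and continuous. In infinite dimensions this follows from the factorization method \cite[Chapter 5]{DP}, because $(S)$ gives $\int_0^1s^{-\gamma}\|\e^{sA}\|_{HS}^2\dd s<\infty$ (with $A_2$ under $(H_4)$). Subtracting this process leaves a deterministic equation whose drift is Lipschitz or, under $(H_1)$, continuous and monotone. So \eqref{ED} has a unique solution, constructed path by path, and
\begin{equation}\label{MO}
\E\sup_{t\le T}\|X_t\|^q<\infty\quad\text{whenever }X_0\in L^q,\ q\ge p,\ T>0.
\end{equation}
In the Lipschitz cases \eqref{MO} follows from Gronwall's lemma and Fernique's theorem. Under $(H_1)$ it follows from It\^o's formula and $\langle x,b(x,\mu_t)\rangle\le|x|\,|b(0,\mu_t)|$.

\begin{lem}\label{LS}
Let $X,Y$ solve \eqref{ED} for the curves $(\mu_t),(\nu_t)$, with $X_0,Y_0\in L^q$ and $q\ge p$. Put $D=X-Y$ and $w(t)=\W_p(\mu_t,\nu_t)$. Then
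\begin{equation}\label{ST}
\e^{\kappa_1t}\|D_t\|_{L^q}^\ell\le C_q\Big\{c\|D_0\|_{L^q}^\ell+\kappa_2\int_0^t\e^{\kappa_1s}w(s)^\ell\dd s\Big\},
\end{equation}
where $C_q$ depends only on $q$, and $C_p=1$. If $w=0$, then $\e^{\kappa_1t}\|D_t\|^\ell\le c\|D_0\|^\ell$ along every path.
\end{lem}

\begin{proof}
\emph{Cases $(H_1)$ and $(H_2)$.} Taking $x=y$ in the hypothesis gives $\|\sigma(\mu_s)-\sigma(\nu_s)\|_{HS}^2\le\kappa_2w(s)^2$. Apply It\^o's formula to $\Psi(t)=\e^{\kappa_1t}|D(t)|^2$. Under $(H_2)$, do this for the projection of $D$ onto the first $n$ eigenvectors, use $A\le-\lambda_1$, and let $n\to\infty$. With $a(t)=\kappa_2\int_0^t\e^{\kappa_1s}w(s)^2\dd s$ and $\Psi^*(t)=\sup_{s\le t}\Psi(s)$, we obtain
$$\Psi(t)\le\Psi(0)+a(t)+M(t),\qquad\langle M\rangle(t)\le4a(t)\Psi^*(t),$$
where $M$ is a continuous martingale with $M(0)=0$. If $w=0$, then $M=0$. For $q=2$, take expectations. For $r=q/2>1$, the Burkholder--Davis--Gundy inequality gives
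$$\|\Psi^*(t)\|_{L^r}\le\|\Psi(0)\|_{L^r}+a(t)+c_r\sqrt{a(t)\|\Psi^*(t)\|_{L^r}}.$$
The left side is finite by \eqref{MO}, so Young's inequality yields \eqref{ST}.

\emph{Cases $(H_3)$ and $(H_4)$.} The noise cancels in $D$. Under $(H_3)$ we have $\|\e^{tA}\|\le\e^{-\theta t}$ and $\e^{\theta t}\|D_t\|\le c\sup_{-r_0\le u\le t}\e^{\theta u}|D(u)|$. So the mild formulation gives
\begin{equation}\label{GR}
\e^{\theta t}\|D_t\|\le c\|D_0\|+c\int_0^t\e^{\theta s}\{\alpha_1\|D_s\|+\alpha_2w(s)\}\dd s.
\end{equation}
Under $(H_4)$, the same argument with the generators $A_1-\delta$ and $A_2$ gives
\begin{align*}
\e^{\theta t}\|D_t^{(1)}\|_\infty&\le c\|D_0^{(1)}\|_\infty+c\int_0^t\e^{\theta s}\{\delta\|D_s^{(1)}\|_\infty+\|B\|\,\|D_s^{(2)}\|_\infty\}\dd s,\\
\e^{\theta t}\|D_t^{(2)}\|_\infty&\le c\|D_0^{(2)}\|_\infty+c\int_0^t\e^{\theta s}\{K_1\|D_s^{(1)}\|_\infty+K_2\|D_s^{(2)}\|_\infty+K_3w(s)\}\dd s.
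\end{align*}
Multiply the first line by $\alpha'$ and add the second. Since $\alpha'\delta+K_1=\alpha_1\alpha'$, this is \eqref{GR} again. By Gronwall's lemma, \eqref{GR} implies $\e^{\kappa_1t}\|D_t\|\le c\|D_0\|+\kappa_2\int_0^t\e^{\kappa_1s}w(s)\dd s$ along every path, which proves both claims.
\end{proof}

\begin{prp}\label{PW}
Equation \eqref{E} is well posed for initial values in $L^p$, and
\begin{equation}\label{WC}
\W_p(P_t^*\nu_1,P_t^*\nu_2)^\ell\le c\,\e^{-(\kappa_1-\kappa_2)t}\,\W_p(\nu_1,\nu_2)^\ell.
\end{equation}
If $\kappa_1>\kappa_2$, then $P_t^*$ has a unique invariant measure $\bar\mu\in\Prob_p(\CC)$.
\end{prp}

\begin{proof}
Fix $X_0$ and $\beta>\kappa_2-\kappa_1$. By \eqref{ST} with $q=p$, the map $(\mu_t)\mapsto(\Law_{X_t})$ defined by \eqref{ED} is a strict contraction of $C([0,T];\Prob_p(\CC))$ for the distance $\sup_t\e^{-\beta t/\ell}\W_p(\mu_t,\nu_t)$. This gives well-posedness, and $P_t^*$ is a semigroup by uniqueness. For two optimally coupled initial values, \eqref{ST} and Gronwall's lemma give \eqref{WC}. If $\kappa_1>\kappa_2$, some $P_t^*$ is a strict contraction. Its unique fixed point is fixed by every $P_s^*$, since these maps commute.
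\end{proof}

\subsection{Donsker--Varadhan LDP for contracting flows}

Let $E$ be a separable Banach space. Let $\Phi_{s,t}:E\to E$, $0\le s\le t$, be random maps, pointwise continuous in $t$, with $\Phi_{s,s}=\mathrm{id}$. We assume:
\begin{enumerate}
\item[$(F_1)$] For $s\le u$, almost surely $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for all $t\ge u$. The restrictions of $\Phi$ to non-overlapping time intervals are independent, and the law of $(\Phi_{s,s+t})_{t\ge0}$ does not depend on $s$.
\item[$(F_2)$] $\|\Phi_{s,t}(x)-\Phi_{s,t}(y)\|\le C\e^{-\kappa(t-s)}\|x-y\|$ for some constants $C,\kappa>0$.
\item[$(F_3)$] $\E\|\Phi_{0,1}(0)\|^q<\infty$ for all $q\ge1$.
\end{enumerate}
The laws $P^x$ of $\Phi_{0,\cdot}(x)$ on $C([0,\infty);E)$ form a Markov family. Put $P^\nu=\int P^x\nu(\dd x)$. On path space, let $\tau_s$ be the shift, $\F_t^s=\sigma(w(u):s\le u\le t)$, and $L_t(w)=\frac1t\int_0^t\delta_{w(s)}\dd s$.

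For a stationary law $Q$, let $\bar Q$ be its two-sided extension, and let $\bar Q_{w-}$ be the conditional law given $\F_0^{-\infty}$. The Donsker--Varadhan entropies are
\begin{equation}\label{J}
\begin{split}
H(Q)&=\int\Ent_{\F_1^0}(\bar Q_{w-}|P^{w(0)})\,\bar Q(\dd w),\\
J(\nu)&=\inf\{H(Q):Q\text{ stationary},\ Q(w(0)\in\cdot)=\nu\},
\end{split}
\end{equation}
where $\Ent_{\mathscr G}$ is the relative entropy on the $\sigma$-field $\mathscr G$. We abbreviate $\Ent_n=\Ent_{\F_n^0}$.

\begin{thm}\label{TF}
Assume $(F_1)$--$(F_3)$, and let $\bar X_t=\Phi_{0,t}(0)$. Then $\bar L_t:=L_t(\bar X)$ satisfies the LDP in $\Prob(E)$ with rate function $J$.
\end{thm}

We first recall some standard facts; see \cite{DE}. Relative entropy obeys the chain rule, is jointly lower semicontinuous, and is continuous along increasing $\sigma$-fields. Moreover,
\begin{equation}\label{EN}
\Ent(Q|P)=\sup_{\psi\text{ bounded}}\{Q(\psi)-\log P(\e^\psi)\},\qquad Q(\Gamma)\log\frac1{P(\Gamma)}\le\Ent(Q|P)+\log2.
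\end{equation}
For stationary $Q$ with marginal $\nu$ we have, as in \cite{DV},
\begin{equation}\label{HN}
\tfrac1n\Ent_n(Q|P^\nu)\uparrow H(Q)\quad\text{as }n\to\infty.
\end{equation}
Indeed, let $\tilde Q$ agree with $\bar Q$ up to time $0$ and then follow $P^{w(0)}$. The chain rule and stationarity give $\Ent_{n+1}(Q|P^\nu)=\Ent_n(Q|P^\nu)+\Ent_{\F_1^{-n}}(\bar Q|\tilde Q)$. The last term increases to $\Ent_{\F_1^{-\infty}}(\bar Q|\tilde Q)=H(Q)$, and $\Ent_0(Q|P^\nu)=0$.

We metrize the weak topology by the complete metric
$$\rho(\mu,\nu)=\sup\{\mu(f)-\nu(f):\ f:E\to[0,1]\text{ is $1$-Lipschitz}\}.$$
It is convex in each argument, it is at most $\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$, and
$$\rho(L_t(v),L_t(w))\le\frac1t\int_0^t1\wedge\|v(s)-w(s)\|\,\dd s.$$

The cost of a restart is measured by the increasing function
$$g(r)=\int_0^\infty1\wedge(Cr\e^{-\kappa s})\,\dd s\le\frac{1+\log(1+Cr)}\kappa.$$

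\begin{lem}[Restarting]\label{LR}
Let $T>0$ and let $x_0,x_1,\dots\in E$ be possibly random. Define $Y_t=\Phi_{kT,t}(x_k)$ for $kT\le t<(k+1)T$. Put $y_0=0$ and $y_{k+1}=\Phi_{kT,(k+1)T}(x_k)$. Then
$$\|Y_t-\bar X_t\|\le\sum_{kT\le t}C\e^{-\kappa(t-kT)}\|x_k-y_k\|,\qquad
\int_0^t1\wedge\|Y_s-\bar X_s\|\,\dd s\le\sum_{kT<t}g(\|x_k-y_k\|).$$
\end{lem}

\begin{proof}
We have $\Phi_{0,t}(y_0)=\bar X_t$, and $\Phi_{kT,t}(y_k)=\Phi_{(k-1)T,t}(x_{k-1})$ for $k\ge1$. Therefore
$$Y_t-\bar X_t=\sum_{kT\le t}\{\Phi_{kT,t}(x_k)-\Phi_{kT,t}(y_k)\}.$$
Now $(F_2)$ gives the first bound. The second follows by integration, since $r\mapsto1\wedge r$ is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TF}]
Let
$$I_-(\nu)=\sup_{\ve>0}\liminf_{t\to\infty}\Big\{-\frac1t\log\PP(\rho(\bar L_t,\nu)<\ve)\Big\},$$
and define $I_+\ge I_-$ in the same way with $\limsup$. An exponentially tight family with $I_-=I_+$ satisfies the LDP with this common rate function, which has compact level sets \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. So it suffices to prove (a) exponential tightness, (b) $I_+\le J$, and (c) $J\le I_-$.

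\medskip\noindent\textbf{(a) Exponential tightness.} Lemma \ref{LR} with $T=1$ and $x_k=0$ gives
$$\|\bar X_n\|\le C\sum_{k=1}^n\e^{-\kappa(n-k)}\|\Phi_{k-1,k}(0)\|.$$
So, by $(F_3)$, every moment of $\bar X_n$ is bounded in $n$. Given $N\ge1$, the logarithmic growth of $g$ then lets us fix an integer $T$ with $\E\e^{Ng(\|\bar X_T\|)}<\e^T$.

For a finite set $K\subset E$, put $V=1\wedge\mathrm{dist}(\cdot,K)$ and $\zeta=\int_0^TV(\bar X_s)\dd s$. As $K$ increases to a countable dense set, $\zeta\downarrow0$. By dominated convergence there is $K=K_N$, with $V=V_N$, such that
$$\E\e^{N\zeta}\le2,\qquad\E\e^{N\{\zeta+g(\|\bar X_T\|)\}}\le\e^T.$$
Restart from $x_k=0$ at the times $kT$, and put $\zeta_k=\int_{kT}^{(k+1)T}V_N(Y_s)\dd s$. The pairs $(\zeta_k,y_{k+1})$ are independent copies of $(\zeta,\bar X_T)$. For $nT<t\le(n+1)T$, Lemma \ref{LR} gives
$$t\bar L_t(V_N)\le\sum_{k=0}^{n-1}\{\zeta_k+g(\|y_{k+1}\|)\}+\zeta_n,\qquad\text{hence}\qquad\E\e^{Nt\bar L_t(V_N)}\le2\e^t.$$
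For $M\in\mathbb N$, let $\mathscr K_M=\{\mu:\mu(V_{j^2})\le1/j\text{ for all }j\ge M\}$. This set is closed. It is also totally bounded, because each of its elements is within $1/j$ of a probability measure on the finite set $K_{j^2}$. So it is compact, and by Chebyshev's inequality
$$\PP(\bar L_t\notin\mathscr K_M)\le\sum_{j\ge M}2\e^{t-jt}\le4\e^{-(M-1)t},\qquad t\ge1.$$

\medskip\noindent\textbf{(b) The lower bound.} Let $Q$ be stationary with marginal $\nu$ and $H(Q)<\infty$, and let $\ve\in(0,1)$. Choose $R$ with $\nu(\|\cdot\|>R)\le\ve/2$, and then an integer $T$ with $\ve T\ge2\vee g(2R)$. By stationarity, $G=\{w:\|w(0)\|\vee\|w(T)\|\le R\}$ has $Q(G)\ge1-\ve$.

Regard all laws as measures on $C([0,T];E)$. Put $Q'=Q(\cdot|G)$ and $f=\dd Q/\dd P^\nu$. From $f\log f\ge-1$ and \eqref{HN},
$$\Ent_T(Q'|P^\nu)=\frac1{Q(G)}\int_Gf\log f\,\dd P^\nu+\log\frac1{Q(G)}\le\frac{TH(Q)+2}{1-\ve}\le T\,\frac{H(Q)+\ve}{1-\ve}.$$
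The mean of $L_T$ under $Q$ is $\nu$, so its mean under $Q'$ is within $\ve$ of $\nu$. By the law of large numbers, the sets
$$\Gamma_n=\Big\{(w_0,\dots,w_{n-1})\in G^n:\ \rho\Big(\frac1n\sum_{k<n}L_T(w_k),\nu\Big)<2\ve\Big\}$$
satisfy $(Q')^{\otimes n}(\Gamma_n)\to1$. The inequality in \eqref{EN}, for the product measures, now yields
$$\limsup_{n\to\infty}\Big\{-\frac1{nT}\log(P^\nu)^{\otimes n}(\Gamma_n)\Big\}\le\frac{H(Q)+\ve}{1-\ve}.$$

Restart from independent points $x_k$ of law $\nu$, independent of the flow. The blocks $(\Phi_{kT,kT+s}(x_k))_{s\in[0,T]}$ are independent with law $P^\nu$. If the first $n$ blocks form an element of $\Gamma_n$, then $\|x_k-y_k\|\le2R$ for $k<n$. In that case Lemma \ref{LR} gives
$$\rho(\bar L_{nT},\nu)<2\ve+g(2R)/T\le3\ve.$$
Since $\rho(\bar L_t,\bar L_{nT})\le1/n$ for $nT\le t<(n+1)T$, we conclude that
$$\limsup_{t\to\infty}\Big\{-\frac1t\log\PP(\rho(\bar L_t,\nu)<4\ve)\Big\}\le\frac{H(Q)+\ve}{1-\ve}.$$
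Letting $\ve\downarrow0$ and minimizing over $Q$ proves $I_+(\nu)\le J(\nu)$.

\medskip\noindent\textbf{(c) The upper bound.} Suppose $a:=I_-(\nu)<\infty$. Choose $t_k\to\infty$ such that the sets $\Gamma_k=\{w:\rho(L_{t_k}(w),\nu)<1/k\}$ satisfy $P^0(\Gamma_k)\ge\e^{-t_k(a+1/k)}$. Put
$$R_k=P^0(\cdot|\Gamma_k),\qquad Q_k=\frac1{t_k}\int_0^{t_k}R_k\circ\tau_s^{-1}\,\dd s.$$
The initial marginal $\nu_k$ of $Q_k$ is the $R_k$-mean of $L_{t_k}$, so $\rho(\nu_k,\nu)\le1/k$.

Fix $n$ and a bounded $\F_n^0$-measurable $\psi$. Put $\phi(w)=\psi(w)-\log P^{w(0)}(\e^\psi)$, so that $P^x(\e^\phi)=1$ for all $x$. For $s\in[0,n)$, let $S_s$ be the sum of $\phi\circ\tau_{s+jn}$ over the integers $j\ge0$ with $s+jn<t_k$. The Markov property gives $P^0(\e^{S_s})=1$, whence
$$R_k(S_s)\le\log R_k(\e^{S_s})\le-\log P^0(\Gamma_k)\le t_k(a+1/k).$$
Integrating over $s\in[0,n)$ gives $Q_k(\phi)\le n(a+1/k)$. By Jensen's inequality, $Q_k(\psi)-\log P^{\nu_k}(\e^\psi)\le Q_k(\phi)$. Thus, by \eqref{EN},
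$$\Ent_n(Q_k|P^{\nu_k})\le n(a+1/k),\qquad n,k\ge1.$$

By $(F_2)$, $P^{\nu_k}\to P^\nu$ weakly. The inequality in \eqref{EN}, applied to complements of compact sets, shows that $(Q_k)$ is tight on each $C([0,n];E)$. Let $Q$ be a limit point on $C([0,\infty);E)$. It has marginal $\nu$. It is stationary, because $Q_k\circ\tau_s^{-1}$ and $Q_k$ differ by at most $2s/t_k$ in total variation. Lower semicontinuity gives $\Ent_n(Q|P^\nu)\le na$ for all $n$. By \eqref{HN}, $J(\nu)\le H(Q)\le a$.
\end{proof}

\section{Proofs of main results}

To pass from $\bar X$ to $X^\nu$, we need only that all moments of the difference decay at a common exponential rate.

\begin{lem}\label{LC}
Let $\bar L_t=L_t(\bar X)$ satisfy the LDP with rate function $J$. Suppose that for some $\lambda>0$,
\begin{equation}\label{CO}
M_q:=\sup_{\nu\in\I}\,\sup_{t\ge1}\,\e^{\lambda t}\|X_t^\nu-\bar X_t\|_{L^q}<\infty\quad\text{for all }q\ge p.
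\end{equation}
Then $\{L_t^\nu\}_{\nu\in\I}\in LDP(J)$.
\end{lem}

\begin{proof}
For $\ve\in(0,1)$ and $t\ge1/\ve$ we have $\rho(L_t^\nu,\bar L_t)\le\ve+\frac1t\int_{\ve t}^t\|X_s^\nu-\bar X_s\|\dd s$. By the inequalities of Minkowski and Chebyshev,
$$\eta(t):=\sup_{\nu\in\I}\PP(\rho(L_t^\nu,\bar L_t)>2\ve)\le(M_q/\ve)^q\,\e^{-q\lambda\ve t}.$$
As $q$ is arbitrary, $\frac1t\log\eta(t)\to-\infty$. For closed $F$,
$$\PP(L_t^\nu\in F)\le\PP(\rho(\bar L_t,F)\le2\ve)+\eta(t),$$
and $\inf\{J(\mu):\rho(\mu,F)\le2\ve\}\to\inf_FJ$ as $\ve\downarrow0$, because $J$ has compact level sets. If $O$ contains the ball of radius $3\ve$ about $\mu$, then
$$\PP(L_t^\nu\in O)\ge\PP(\rho(\bar L_t,\mu)<\ve)-\eta(t).$$
The right sides do not depend on $\nu$, so both uniform bounds follow.
\end{proof}

\subsection{Proof of Theorems \ref{T1}(1), \ref{T2}, \ref{T3} and \ref{T4}}

Proposition \ref{PW} gives the assertions on $\W_p$ and $\bar\mu$. Under $(H_4)$, returning to the original norm only changes the constant $c_1$. It remains to prove the LDP when $\kappa_1>\kappa_2$.

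Let $\Phi_{s,t}(\xi)$ be the segment at time $t$ of the solution of \eqref{ER} started from $\xi$ at time $s$. It is constructed path by path from the increments of $W$ on $[s,t]$, so uniqueness gives $(F_1)$. The last claim of Lemma \ref{LS} is $(F_2)$, and \eqref{MO} gives $(F_3)$. Hence Theorem \ref{TF} applies with $E=\CC$.

Now apply \eqref{ST} to $X^\nu$ and $\bar X$, whose curves are $P_t^*\nu$ and the constant $\bar\mu$. Bounding $w$ by \eqref{WC}, we get
\begin{equation}\label{FI}
\|X_t^\nu-\bar X_t\|_{L^q}^\ell\le c\,C_q\,\e^{-(\kappa_1-\kappa_2)t}\big\{\|X_0^\nu-\bar X_0\|_{L^q}^\ell+\W_p(\nu,\bar\mu)^\ell\big\}.
\end{equation}
Since $\bar X_0=0$, the expression in braces is bounded on any $\I$ with bounded moments. So \eqref{CO} holds with $\lambda=(\kappa_1-\kappa_2)/\ell$, and Lemma \ref{LC} completes the proof.\qed

\subsection{Proof of Theorem \ref{T1}(2)}

Let $q\ge2$. Since $\sigma$ is bounded, It\^o's formula shows that the drift of $|X^\nu(t)|^q$ is at most $c_3-c_2|X^\nu(t)|^{q+\ve}$, with $c_3$ independent of $\nu$. Put $k=1+q/\ve$ and $y=t^{1/\ve}|X^\nu(t)|$. For $t\le1$, the drift of $t^k|X^\nu(t)|^q$ is then at most
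$$c_3+ky^q-c_2y^{q+\ve}\le c_4,$$
with $c_4$ independent of $y$ and $\nu$. This process is nonnegative and vanishes at $t=0$. By localization and Fatou's lemma, $\E|X^\nu(1)|^q\le c_4$ for all $\nu\in\Prob_2(\R^d)$.

Thus $\|X^\nu(1)-\bar X(1)\|_{L^q}$ and $\W_2(P_1^*\nu,\bar\mu)$ are bounded uniformly in $\nu$. Applying \eqref{FI} from time $1$ instead of time $0$ gives \eqref{CO} for $\I=\Prob_2(\R^d)$, and Lemma \ref{LC} applies.\qed

\end{document}
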